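# A short proof of the Lewin–Sabin monotonicity theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lewin and Sabin proved that the relative entropy $\operatorname{Tr}[\varphi(A)-\varphi(B)-\varphi'(B)(A-B)]$ is monotone under contractions if and only if $\varphi'$ is operator monotone. We prove both implications directly from the definition of operator monotonicity, with one $2\times2$ block matrix construction for each. The proof uses neither Löwner's integral representation nor any other theorem on operator monotone functions, operator convex functions or entropy.

## 1. The theorem

All Hilbert spaces are finite-dimensional. A *contraction* is a linear map $X$, possibly between different spaces, with $X^*X\le1$. A function $f$ on an interval is *$n$-monotone* if $C\le D$ implies $f(C)\le f(D)$ for all Hermitian $n\times n$ matrices with spectra in that interval. It is *operator monotone* if this holds for every $n$.

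Let $\varphi\in C^0([0,1],\mathbb R)\cap C^1((0,1),\mathbb R)$ be convex. For $0\le A,B\le1$, put
$$
\mathcal H(A,B)=\operatorname{Tr}\big[\varphi(A)-\varphi(B)-\varphi'(B)(A-B)\big].
$$
Here $\varphi'(0)\in[-\infty,\infty)$ and $\varphi'(1)\in(-\infty,\infty]$ are the one-sided limits. If $\varphi'$ is infinite at some eigenvalues of $B$, we follow the convention of [LS]: $\mathcal H(A,B)=+\infty$ unless $A=B$ on the corresponding eigenspaces, in which case the trace is taken over their orthogonal complement.

**Theorem** (Lewin–Sabin [LS, Theorem 1]). *The following are equivalent.*

**(i)** *$\varphi'$ is operator monotone on $(0,1)$.*

**(ii)** *For every contraction $X:\mathfrak H_1\to\mathfrak H_2$ and all $0\le A,B\le1$ on $\mathfrak H_1$,*
$$
\mathcal H(XAX^*,XBX^*)\le\mathcal H(A,B). \tag{1}
$$

### The known proof

The proof of (i)⇒(ii) in [LS] builds on work of Ando and Petz [AP] and of Audenaert, Hiai and Petz [AHP]. It has four stages.

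1. Löwner's integral representation reduces the claim to $\varphi(x)=-\log(t+x)$ and $\varphi(x)=-\log(t+1-x)$.
2. For these functions, $\mathcal H$ is identified with a classical relative entropy of Gaussian measures.
3. The Gaussian marginals are computed by Schur complements. Monotonicity of classical relative entropy then gives (1) for projections.
4. A dilation and a polar decomposition extend (1) to contractions.

For (ii)⇒(i), Lewin and Sabin derive a Jensen-type operator inequality for $x\varphi'(x)$. They then invoke two theorems of Hansen and Pedersen ([HP]; see [B, Theorems V.2.3 and V.2.9]).

I know of no other published proof. The later papers [DHS] and [PV] quote the theorem from [LS]. One can shorten stages 2 and 3 by using the concavity of the log-determinant of a Schur complement, but this leaves Löwner's theorem, the dilation and the converse as they are.

### What is new

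The theorem is due to Lewin and Sabin. The contribution here is the proof.

- For (i)⇒(ii), we show that $A\mapsto\operatorname{Tr}\varphi(A)-\operatorname{Tr}\varphi(XAX^*)$ is convex by applying $\varphi'$ to a single block matrix inequality. This replaces all four stages above and treats singular and rectangular $X$ at once.
- For (ii)⇒(i), one explicit choice of $A,B,X$ leads directly to $\varphi'(C)\le\varphi'(D)$. The Hansen–Pedersen theorems are not needed.

Since no integral representation is used, the proof also gives a version for $n$-monotone functions (Section 5).

Several of the devices are borrowed. Passing between $TT^*$ and $T^*T$ to turn monotonicity into convexity, and using the contraction $C^{1/2}D^{-1/2}$, are ideas from [HP]. Differentiating a convex difference of entropies to obtain a monotonicity inequality is in the spirit of Lieb and Ruskai [LR]. Testing (1) on a matrix and its block diagonal part comes from [LS]. The last step of Section 4 reverses a computation of Sagnol [S, Proposition 2.3]. No result of these papers is used in the proof.

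## 2. Preliminaries

Adding a constant to $\varphi$ changes neither (i) nor (ii), so we assume $\varphi(0)=0$. Write $\Phi(A)=\operatorname{Tr}\varphi(A)$. We need two elementary identities.

First, $TT^*$ and $T^*T$ have the same nonzero eigenvalues, counted with multiplicity. Hence
$$
\Phi(TT^*)=\Phi(T^*T)\qquad\text{for every contraction }T. \tag{2}
$$

Second, suppose $\varphi$ is $C^1$ on a compact interval containing the spectra of the Hermitian matrices $K$ and $K+L$. Then
$$
\frac{d}{ds}\Phi(K+sL)=\operatorname{Tr}\big[L\,\varphi'(K+sL)\big],\qquad 0\le s\le1, \tag{3}
$$
with one-sided derivatives at the ends. For polynomials this is cyclicity of the trace. The general case follows by taking polynomials $p_k$ with $p_k\to\varphi$ and $p_k'\to\varphi'$ uniformly on the interval.

## 3. Proof that (i) implies (ii)

**The case $\varphi\in C^1([0,1])$.** By continuity, $\varphi'$ is operator monotone on $[0,1]$. Fix a contraction $X:\mathfrak H_1\to\mathfrak H_2$ and put
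$$
F(A)=\Phi(A)-\Phi(XAX^*),\qquad N=1-X^*X,\qquad M_s=X^*X+sN.
$$
Then $N\ge0$, and $0\le M_s\le1$ for $0\le s\le1$. For every contraction $T$ with values in $\mathfrak H_1$, identities (2) and (3) give
$$
F(TT^*)=\Phi(T^*M_1T)-\Phi(T^*M_0T)
=\int_0^1\operatorname{Tr}\big[T^*NT\;\varphi'(T^*M_sT)\big]\,ds. \tag{4}
$$

Let $0\le A,B\le1$ and $0<\lambda<1$. Write $a=A^{1/2}$, $b=B^{1/2}$ and $\mu=1-\lambda$, and consider the block rows
$$
T=\begin{pmatrix}\sqrt\lambda\,a&\sqrt\mu\,b\end{pmatrix},\qquad
S=\begin{pmatrix}\sqrt\mu\,a&-\sqrt\lambda\,b\end{pmatrix}.
$$
Then $TT^*=\lambda A+\mu B\le1$, and
$$
0\le T^*M_sT\le T^*M_sT+S^*M_sS=\begin{pmatrix}aM_sa&0\\0&bM_sb\end{pmatrix}\le1.
$$
By operator monotonicity,
$$
\varphi'(T^*M_sT)\le\begin{pmatrix}\varphi'(aM_sa)&0\\0&\varphi'(bM_sb)\end{pmatrix}. \tag{5}
$$
The matrix $T^*NT$ is positive semidefinite, with diagonal blocks $\lambda\,aNa$ and $\mu\,bNb$. Taking the trace of (5) against it gives
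$$
\operatorname{Tr}\big[T^*NT\,\varphi'(T^*M_sT)\big]
\le\lambda\operatorname{Tr}\big[aNa\,\varphi'(aM_sa)\big]
+\mu\operatorname{Tr}\big[bNb\,\varphi'(bM_sb)\big].
$$
Integrate over $s$ and apply (4) to each of $T$, $a$ and $b$. The result is
$$
F(\lambda A+\mu B)\le\lambda F(A)+\mu F(B).
$$
Subtract $F(B)$, divide by $\lambda$, and let $\lambda\downarrow0$. By (3),
$$
\operatorname{Tr}\big[\varphi'(B)(A-B)\big]-\operatorname{Tr}\big[\varphi'(XBX^*)\,X(A-B)X^*\big]\le F(A)-F(B).
$$
This is (1), rearranged.

**The general case.** Let $(e_j)$ be an orthonormal basis with $Be_j=\beta_je_j$. With the convention $0\cdot\infty=0$, the definition of $\mathcal H$ reads
$$
\mathcal H(A,B)=\Phi(A)-\Phi(B)+\sum_j\varphi'(\beta_j)\,\langle e_j,(B-A)e_j\rangle. \tag{6}
$$
Indeed, the inner product equals $-\|A^{1/2}e_j\|^2$ if $\beta_j=0$, and $\|(1-A)^{1/2}e_j\|^2$ if $\beta_j=1$. So a term with infinite $\varphi'(\beta_j)$ is $0$ when $Ae_j=Be_j$ and $+\infty$ otherwise, as the definition requires.

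For $0<\varepsilon<\frac12$, put
$$
\varphi_\varepsilon(x)=\varphi\big(\varepsilon+(1-2\varepsilon)x\big)-\varphi(\varepsilon).
$$
This function lies in $C^1([0,1])$ and has an operator monotone derivative, so its relative entropy $\mathcal H_\varepsilon$ satisfies (1). As $\varepsilon\downarrow0$, we have $\varphi_\varepsilon\to\varphi$ and $\varphi_\varepsilon'\to\varphi'$ pointwise on $[0,1]$, including infinite endpoint values. Thus (6) converges term by term, and no term tends to $-\infty$. Hence $\mathcal H_\varepsilon(A,B)\to\mathcal H(A,B)$ for every pair $A,B$, and (1) passes to the limit. ∎

## 4. Proof that (ii) implies (i)

Let $0<C\le D<1$ be $n\times n$ matrices, let $v\in\mathbb C^n$ be a unit vector, and let $0<t<1-\|D\|$. For $Y\in\{C,D\}$, define on $\mathbb C^n\oplus\mathbb C$
$$
A_Y=\begin{pmatrix}Y&\sqrt t\,Y^{1/2}v\\ \sqrt t\,v^*Y^{1/2}&t\end{pmatrix},\qquad
B_Y=\begin{pmatrix}Y&0\\0&t\end{pmatrix}.
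$$
Then $0<B_Y<1$. The row $T=\begin{pmatrix}Y^{1/2}&\sqrt t\,v\end{pmatrix}$ satisfies $T^*T=A_Y$ and $TT^*=Y+t\,vv^*<1$, so $0\le A_Y\le1$.

The matrix $\varphi'(B_Y)$ is block diagonal, while $A_Y-B_Y$ has zero diagonal blocks. Their product therefore has trace zero, and (2) gives
$$
\mathcal H(A_Y,B_Y)=\Phi(Y+t\,vv^*)-\Phi(Y)-\varphi(t).
$$

Now take $X=C^{1/2}D^{-1/2}\oplus1$. It is a contraction because $D^{-1/2}CD^{-1/2}\le1$. It satisfies $XA_DX^*=A_C$ and $XB_DX^*=B_C$. So (1) says that
$$
\Phi(C+t\,vv^*)-\Phi(C)\le\Phi(D+t\,vv^*)-\Phi(D). \tag{7}
$$
Divide by $t$ and let $t\downarrow0$. By (3), applied on a compact subinterval of $(0,1)$,
$$
\langle v,\varphi'(C)v\rangle\le\langle v,\varphi'(D)v\rangle.
$$
Since $v$ was arbitrary, $\varphi'(C)\le\varphi'(D)$. ∎

This completes the proof of the theorem.

## 5. Two by-products

**Corollary.** *Let $\varphi$ be as in Section 1, and let $n\ge1$.*

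**(a)** *If $\varphi'$ is $2n$-monotone on $(0,1)$, then (1) holds whenever $\dim\mathfrak H_1=n$. If (1) holds whenever $\mathfrak H_1=\mathfrak H_2=\mathbb C^{n+1}$, then $\varphi'$ is $n$-monotone on $(0,1)$.*

**(b)** *If (1) holds for all orthogonal projections $X$, in every dimension, then $\varphi'$ is operator monotone on $(0,1)$.*

*Proof.* (a) Section 3 uses monotonicity only in (5), for matrices of size $2\dim\mathfrak H_1$, and $\varphi_\varepsilon'$ is $2n$-monotone whenever $\varphi'$ is. Section 4 uses (1) only on $\mathbb C^{n+1}$.

(b) Take $C,D,v,t$ as in Section 4. For an $n\times2n$ matrix $U$ with $UU^*\le D$, put
$$
T=\begin{pmatrix}U&\sqrt t\,v\end{pmatrix},\qquad A=T^*T,\qquad B=U^*U\oplus t.
$$
In an eigenbasis of $B$ adapted to $\mathbb C^{2n}\oplus\mathbb C$, every inner product in (6) vanishes. So by (2),
$$
\mathcal H(A,B)=\Phi(UU^*+t\,vv^*)-\Phi(UU^*)-\varphi(t).
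$$
Choose $U=\begin{pmatrix}C^{1/2}&(D-C)^{1/2}\end{pmatrix}$, so that $UU^*=D$. Compressing $A$ and $B$ by the projection $1\oplus0\oplus1$ replaces $U$ by $\begin{pmatrix}C^{1/2}&0\end{pmatrix}$, and hence $UU^*$ by $C$. Thus (1) again gives (7), and we conclude as in Section 4. ∎
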